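\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Degenerations of Complex Polynomial Vector Fields\\ in One Complex Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Branner--Dias classification of monic and centered complex polynomial vector fields is extended from a bijection to a description of the topology of parameter space. In every degree, the closure of every combinatorial class is determined, with no restriction on how equilibrium points merge. It is given by a finite combinatorial rule and by linear inequalities in the heights of the strips.
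\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification: 37F75, 34C23, 30F30.}

\section{History/Motivation}

Let $\Xi_d\cong\C^{d-1}$ be the space of monic and centered polynomial vector fields of degree $d\ge2$. Douady, Estrada and Sentenac \cite{DES} classified its structurally stable elements. The Structure Theorem of Branner and Dias \cite{BD} classifies all of them: $\Xi_d$ is a finite disjoint union of combinatorial classes, each in bijection with a set $\HH^s\times\R_+^h$ of analytic invariants. That theorem does not say how the classes fit together.

This question has been approached from two sides. The first keeps the multiplicities of the equilibrium points fixed. Dias and Tan Lei \cite{DT} proved that each class is real analytically isomorphic to its set of invariants, and that landing separatrices are stable when multiplicities are preserved. They posed the problem of finding all classes which meet every neighborhood of a given vector field. Dias \cite{D2} solved the multiplicity-preserving case, by decomposing every such bifurcation into bifurcations of rank~1 and characterizing those.

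The second lets multiple equilibrium points split, but in particular families. Rousseau \cite{R} obtained the bifurcation diagram for $d=3$, and Klime\v{s} and Rousseau \cite{KR} that of $z^{k+1}+\epsilon_1z+\epsilon_0$. Splitting brings a new difficulty: by an example in degree 4 \cite[Section 4]{DT}, the closure of a class need not be a union of classes. The answer to the problem must therefore involve the analytic invariants. To our knowledge it has not been given before for arbitrary degree and arbitrary splitting.

We give the answer here. A vector field $P_0$ lies in the closure of a class $\CC$ exactly when the vector of its strip heights lies in one of finitely many cones. These cones are spanned by vectors of zeros and ones, which are read off from the two combinatorial data sets (Theorem \ref{closure}). The remaining analytic invariants play no role. As a consequence, the classes can be subdivided by linear conditions on the heights so that the closure of each cell is a union of cells.

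Some of the tools are borrowed. Our \emph{collapse} corresponds to a rank~1 bifurcation of \cite{D2} read backwards, and collapsing strips also appear for meromorphic differentials in \cite{BS} and \cite{CMST}. Finiteness of the set of saddle connections in genus zero with one conical point goes back to Tahar \cite{T}. The convergence criterion of Section \ref{saddle} is a version of geometric convergence of flat surfaces (compare \cite{MW}). Trajectories which pass between nearly merged equilibrium points are familiar from the gates of Oudkerk \cite{O}. The new ingredients are the relation $\preceq$ between data sets, the construction of Section \ref{stretchsec} which realizes it by merging equilibrium points, and the proof that collapses and $\preceq$ account for all degenerations.

The paper is arranged as follows. Section \ref{prelim} recalls the classification. Section \ref{comb} defines the combinatorial notions, and Section \ref{saddle} expresses convergence in $\Xi_d$ in terms of the invariants. The main result, the \emph{Degeneration Theorem}, is stated in Section \ref{main} and proved in Sections \ref{collapsesec}--\ref{proofsec}. Section \ref{conseq} contains its consequences for the decomposition of $\Xi_d$.

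\section{Preliminaries/Definitions}
\label{prelim}

The material of this section is from \cite{BD}; see also \cite[Section 1]{DT}. We write $P$ both for a polynomial and for the vector field $P(z)\frac{d}{dz}$, and we put $\R_+=(0,\infty)$. Roots are counted without multiplicity unless we say otherwise.

The \emph{separatrix} $s_\ell$, $\ell\in\Z/(2d-2)$, is the trajectory asymptotic at $\infty$ to the direction $e^{i\pi\ell/(d-1)}$. It leaves $\infty$ if $\ell$ is odd and arrives at $\infty$ if $\ell$ is even. Either it \emph{lands} at a root, or it is a \emph{homoclinic} separatrix $s_{k,j}=s_k=s_j$ with $k$ odd and $j$ even. The \emph{end} $e_\ell$ is the access to $\infty$ between $s_{\ell-1}$ and $s_\ell$. For $e=e_\ell$, let $\out(e)$ be the odd and $\inn(e)$ the even one of the labels $\ell-1,\ell$.

The separatrices and the roots cut the plane into \emph{zones}. In the rectifying coordinate $\int dz/P$, the flow is horizontal from left to right, and each zone is a horizontal strip, a half-plane (at a multiple root), or a half-cylinder (at a center). Odd ends lie on lower boundaries and even ends on upper boundaries. At an end $e$, the separatrix $s_{\inn(e)}$ is on the left and $s_{\out(e)}$ is on the right. Each boundary line of a strip consists of a landing separatrix, a finite and possibly empty chain of homoclinic separatrices, and another landing separatrix. In particular, a separatrix landing at a sink is the right-hand half-line of any boundary on which it lies, and one landing at a source is the left-hand half-line.

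A \emph{transversal} is a straight segment in a strip from a lower end to an upper end. The \emph{distinguished} transversal of the strip joins the rightmost lower end to the leftmost upper end. The \emph{period} of an arc is the integral of $dz/P$ along it.

The \emph{combinatorial data set} of $P$ records which separatrices are homoclinic, with their pairs of labels, and which land together. We use one letter $\CC$ for a data set and for the class of all $P$ having it. Let $s=s(\CC)$ be the number of strips and $h=h(\CC)$ the number of homoclinic separatrices. The \emph{analytic invariant} $A(P)=(\alpha,\tau)\in\HH^s\times\R_+^h$ lists the periods of the distinguished transversals and of the homoclinic separatrices.

\begin{theorem}[Structure Theorem, from \cite{BD}]
\label{structure}
For every combinatorial data set $\CC$, the map $A:\CC\to\HH^s\times\R_+^h$ is a bijection.
\end{theorem}

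By \cite[Theorem 2.1]{DT} this bijection is a real analytic isomorphism. We use three more facts from \cite{BD}, \cite{D1} and \cite{DT}.
\begin{itemize}
\item[(F1)] Any two members of $\CC$ are related by an orientation-preserving homeomorphism which matches labelled separatrices, zones and roots. We may thus speak of the strips and roots of $\CC$.
\item[(F2)] A data set is determined by the labels of its homoclinic separatrices together with the two ends of one transversal from each strip.
\item[(F3)] The homoclinic separatrices and one transversal from each strip cut $\C$ into $s+h+1$ components, each containing exactly one root. So the number of roots is $q(\CC)=s+h+1$.
\end{itemize}
Put $\rho_\zeta=2\pi i\operatorname{Res}(1/P,\zeta)$. The period of a simple arc from $\infty$ to $\infty$ is the sum of $\rho_\zeta$ over the roots on its left. By (F3), the map $A(P)\mapsto(\rho_\zeta)$ on $\CC$ is the restriction of a linear isomorphism from $\C^{s+h}$ onto $\{\sum\rho_\zeta=0\}$, with integer coefficients.

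\begin{remark}[Notation]
We call $y(P)=\Im\alpha\in\R_+^s$ the \emph{heights} of $P$, and $(\Re\alpha,\tau)$ its \emph{real parts}. The height of the strip $\Sigma$ is written $y(\Sigma)$. For $Y\subset\R_+^s$ we put $\CC(Y)=\{P\in\CC\mid y(P)\in Y\}$.
\end{remark}

\section{Combinatorial Relations between Data Sets}
\label{comb}

\subsection{Passages}

\begin{definition}
The directed graph $G(\CC)$ has the strips of $\CC$ as vertices. It has an arrow $\Sigma\to\Sigma'$ for each separatrix on the upper boundary of $\Sigma$ and the lower boundary of $\Sigma'$. Let $e_k$ be an odd end and $e_j$ an even end. A \emph{passage} from $e_k$ to $e_j$ is a directed path in $G(\CC)$, without repeated vertices, from a strip containing $e_k$ to a strip containing $e_j$. It may consist of a single strip.
\end{definition}

\begin{lemma}
\label{cactus}
Every cycle of the undirected graph underlying $G(\CC)$ is a directed cycle, and consists of the separatrices landing at one sink or source. Two strips are joined, in a given order, by at most one directed path without repeated vertices.
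\end{lemma}

\begin{proof}
The separatrices form a connected graph on the sphere, and $G(\CC)$ is a subgraph of its dual. A cycle of the dual is a minimal edge cut. Since every edge is incident with $\infty$, a minimal cut is the set of separatrices landing at one root. Half-planes are not vertices of $G(\CC)$, so this root is a sink or a source, and all the arrows turn around it in the same sense. If two directed paths as in the statement were different, then from the vertex where they part to the next vertex they share, they would form a cycle which is not directed.
\end{proof}

An \emph{ascending curve} for $P\in\CC$ is a piecewise linear arc from $e_k$ to $e_j$ which runs through the strips and across the separatrices of a passage, with increasing height. The position of the landing separatrices on the boundary of a strip gives the following observation.
\begin{itemize}
\item[$(*)$] Suppose two disjoint arcs cross a strip upwards, and the left one leaves (or enters) through a separatrix landing at a sink. Then so does the right one, and it is again on the right in the next (or previous) strip. The same holds for a source, with left and right exchanged.
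\end{itemize}

\begin{lemma}
\label{disjoint}
Consider passages whose ends are all distinct and whose pairs of ends are unlinked in the cyclic order. They are followed by pairwise disjoint ascending curves if and only if no two of them visit two strips in opposite orders.
\end{lemma}

\begin{proof}
Suppose $\gamma$ and $\gamma'$ are disjoint, $\gamma$ runs from $\Sigma$ to $\Sigma'\neq\Sigma$, and $\gamma'$ runs from $\Sigma'$ to $\Sigma$. Replace $\Sigma'$ by the first strip after $\Sigma$ on $\gamma$ which lies on this part of $\gamma'$. The two subpaths then form a cycle, say around a sink; a source is treated symmetrically. If $\gamma'$ is to the right of $\gamma$ in $\Sigma$, then by $(*)$ it accompanies $\gamma$ on to $\Sigma'$, and so visits $\Sigma'$ twice. If $\gamma$ is to the right, then by $(*)$ it has accompanied $\gamma'$ since $\Sigma'$, and so visits $\Sigma'$ twice. Both are impossible.

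Conversely, draw the curves in general position with as few crossings as possible. Two curves with unlinked ends cross an even number of times. If they cross at all, choose two crossing points. By hypothesis these occur in the same order on both curves, and by Lemma \ref{cactus} the two subarcs between them follow the same path. Exchanging the subarcs and separating the curves at the two points gives ascending curves for the same passages with fewer crossings, a contradiction.
\end{proof}

\begin{definition}
\label{preceq}
For data sets $\CC_0$ and $\CC$ of degree $d$, we write $\CC_0\preceq\CC$ if
\begin{itemize}
\item[1.] every homoclinic separatrix $s_{k,j}$ of $\CC_0$ is one of $\CC$;
\item[2.] the ends of each distinguished transversal of $\CC_0$ are joined by a passage of $\CC$;
\item[3.] no two of these passages visit two strips in opposite orders.
\end{itemize}
In that case $M(\CC_0,\CC)$ is the $s(\CC_0)\times s(\CC)$ matrix whose entry at $(\Sigma_0,\Sigma)$ is $1$ if the passage belonging to $\Sigma_0$ contains $\Sigma$, and $0$ otherwise.
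\end{definition}

The passages are unique by Lemma \ref{cactus}, and no row of the matrix is zero. The distinguished transversals of $\CC_0$ have distinct and unlinked ends, so Lemma \ref{disjoint} applies to them.

\subsection{Collapses and faces}

\begin{definition}
\label{collapsedef}
A \emph{shuffle} of a strip $\Sigma$ of $\CC$ is an enumeration $p_0,\dots,p_n$ of its ends in which the lower ends appear from left to right, and so do the upper ends. The \emph{collapse} of $\Sigma$ along this shuffle is the following data set.
\begin{itemize}
\item Its homoclinic separatrices are those of $\CC$ not on $\partial\Sigma$, together with $s_{\out(p_{i-1}),\inn(p_i)}$ for $i=1,\dots,n$.
\item It has one strip for each strip $\Sigma'\ne\Sigma$ of $\CC$, and this strip contains the ends of the distinguished transversal of $\Sigma'$.
\end{itemize}
A \emph{face} of $\CC$ is a data set obtained from $\CC$ by a finite, possibly empty, sequence of collapses.
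\end{definition}

There is at most one such data set by (F2), and Proposition \ref{collapse} will show that there is one. We identify the strips of a face with the strips of $\CC$ which were not collapsed. A collapse replaces $n-1$ homoclinic separatrices by $n$ and removes one strip, so it preserves $q$.

\section{Saddle Connections and Convergence}
\label{saddle}

For $a\in\R/(2d-2)\Z$, let $r^P_a(t)$, $0<t<L_P(a)$, be the maximal trajectory of $-e^{-i\pi a}P$ which leaves $\infty$ at time $0$ in the direction $e^{i\pi a/(d-1)}$. It is a unit speed geodesic of the metric $|dz/P|$, and it starts in the end $e_\ell$ when $\ell-1<a<\ell$. If $t=L_P(a)$ is finite, the trajectory returns to $\infty$ in some direction $e^{i\pi b/(d-1)}$. We then call it a \emph{saddle connection} and record it as the triple $(a,b,t)$. It is a simple arc of length $t$ and period $-te^{-i\pi a}$.

Let $\SC(P)$ be the set of these triples. The saddle connections with real period are the homoclinic separatrices, with either orientation. Those whose period lies in $\HH$ are the ones starting in odd ends.

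To \emph{lay out} a passage from $e_k$ to $e_j$, place its strips one above the other in the plane, glued along its arrows, with $e_k$ at $0$. The separatrices used for the gluing are called \emph{windows}. The position $Z$ of $e_j$ and the endpoints of the windows are linear forms in $A(P)$ which depend only on $\CC$ and the passage. Moreover, $\Im Z$ is the sum of the heights of the strips of the passage.

\begin{lemma}
\label{passage}
Every saddle connection starting in an odd end follows a passage. A passage is followed by a saddle connection if and only if the segment $[0,Z]$ meets the interior of each window. The set $\SC(P)$ is finite and determines $P$.
\end{lemma}

\begin{proof}
Let $\delta$ be a saddle connection starting in an odd end. The height increases along $\delta$, so $\delta$ meets no half-plane or half-cylinder, and it crosses completely every strip it enters. Suppose it meets some trajectory of $P$ twice. Take two intersection points which are consecutive along the trajectory. The two arcs between them form a Jordan curve in $\C$. As $\delta$ crosses the trajectory in the same sense at both points, its two tails lie on different sides of this curve. This is impossible, because both tend to $\infty$. So no strip is visited twice. The second assertion and the finiteness follow.

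It also follows that an odd end lies on a strip exactly when some saddle connection starts in it. The height of that strip is then the least imaginary part of the period of such a saddle connection, and the least value is attained exactly by the transversals. So $\SC(P)$ determines the homoclinic separatrices, the transversals and their periods. Apply (F2) and Theorem \ref{structure}.
\end{proof}

Thus $\SC(P)$ is computed from the invariants of $P$ by finitely many explicit inequalities. The next theorem therefore describes the topology for which the classification of \cite{BD} is a homeomorphism.

\begin{theorem}
\label{conv}
A sequence $P_\nu$ converges to $P_0$ in $\Xi_d$ if and only if the following hold.
\begin{itemize}
\item[(S1)] Every element of $\SC(P_0)$ is a limit of elements of $\SC(P_\nu)$.
\item[(S2)] If elements of $\SC(P_\nu)$ converge along a subsequence to $(a,b,t)$ with $0\le t<\infty$, then $L_{P_0}(a)\le t$, and $(a,b,t)\in\SC(P_0)$ in case of equality.
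\end{itemize}
In that case, saddle connections of $P_\nu$ whose triples converge to an element of $\SC(P_0)$ converge uniformly as curves on the sphere.
\end{theorem}

The proof uses a compactness lemma, whose own proof needs only the necessity of (S1).

\begin{lemma}
\label{bounded}
If the lengths of all saddle connections of the $P_\nu$ have a positive lower bound, then $P_\nu$ is bounded in $\Xi_d$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the largest modulus $R_\nu$ of a root tends to $\infty$ and $Q_\nu(z)=R_\nu^{-d}P_\nu(R_\nu z)$ converges. The limit is centered and has a root of modulus $1$. So it has at least two roots, and by (F3) it has a saddle connection. By (S1), the $Q_\nu$ have saddle connections of bounded length. The corresponding lengths for $P_\nu$ are multiplied by $R_\nu^{1-d}$, and tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
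Near $\infty$ we have $w_P(z):=\int_\infty^z dz/P=-u_P^{d-1}/(d-1)$, for a local coordinate $u_P\sim1/z$ depending holomorphically on $P$. For small $\epsilon$ and all $P$ near $P_0$, this holds on a disk $U_P=\{|w_P|<\epsilon\}$, in which the curves $r^P_a$ start as radii. By continuous dependence of solutions, $r_a^P(t)$ is defined and continuous in $(P,a,t)$ near every point $(P_0,a,t)$ with $t<L_{P_0}(a)$. This gives the inequality in (S2).

Now let $(a,b,t)\in\SC(P_0)$ and $t_1=t-\epsilon/2$. For $(P,a')$ near $(P_0,a)$, the point $r^P_{a'}(t_1)$ lies in $U_P$. The number
\[
Z(P)=-t_1e^{-i\pi a'}-w_P\bigl(r^P_{a'}(t_1)\bigr)
\]
is continuous in $P$. It is independent of $a'$, since $-t_1e^{-i\pi a'}$ and $w_P(r^P_{a'}(t_1))$ are both primitives of $dz/P$ along the curve $a'\mapsto r^P_{a'}(t_1)$. From time $t_1$ until it reaches $\infty$ or leaves $U_P$, we have $w_P(r^P_{a'}(t'))=-t'e^{-i\pi a'}-Z(P)$. So $P$ has exactly one saddle connection with $(a',t')$ near $(a,t)$, given by $-t'e^{-i\pi a'}=Z(P)$, and it depends continuously on $P$. This proves (S1), the rest of (S2), and the last assertion.

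Conversely, assume (S1) and (S2). Since $L_{P_0}>0$, (S2) and Lemma \ref{bounded} show that $P_\nu$ is bounded. Let $P'$ be the limit of a subsequence; along it, (S1) and (S2) hold for both $P_0$ and $P'$. Combining (S1) for one with (S2) for the other gives $L_{P'}\le L_{P_0}$ and $L_{P_0}\le L_{P'}$. The equality case of (S2) then gives $\SC(P')=\SC(P_0)$. So $P'=P_0$ by Lemma \ref{passage}.
\end{proof}

The following uniform form of continuity is what allows us to change heights near the boundary of a class.

\begin{proposition}
\label{stable}
Let $P_\nu,Q_\nu\in\CC$ satisfy $A(P_\nu)-A(Q_\nu)\to0$. If $P_\nu\to P_0\in\Xi_d$, then $Q_\nu\to P_0$.
\end{proposition}

\begin{proof}
To each saddle connection $\delta$ of $Q_\nu$ we assign a chain $\delta_1,\dots,\delta_r$ of saddle connections of $P_\nu$. If $\delta$ is homoclinic, take the homoclinic separatrix with the same labels. Otherwise $\delta$ or its reverse follows a passage. Lay out this passage for $P_\nu$, and take the shortest polygonal path from $0$ to $Z$ through the closed windows. It bends only at endpoints of windows. Cut at all such endpoints, it is a chain of saddle connections, which we orient like $\delta$. The chain starts and finishes in the same ends as $\delta$.

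The two layouts differ by $o(1)$, so moving each crossing point of $\delta$ by $o(1)$ gives a competing path. Writing $Z(\cdot)$ for periods, we get, uniformly in $\delta$,
\begin{equation}
\label{chain}
\sum Z(\delta_i)=Z(\delta)+o(1),\qquad \sum|Z(\delta_i)|\le|Z(\delta)|+o(1).
\end{equation}
By (S2), the saddle connections of the $P_\nu$ have lengths at least some $c>0$. By \eqref{chain} and Lemma \ref{bounded}, $Q_\nu$ is bounded. Pass to a subsequence with $Q_\nu\to Q$. We must show that $Q=P_0$, and the situation is now symmetric.

Let $(a,b,t)\in\SC(Q)$, and approximate it by saddle connections $\delta$ of $Q_\nu$. In \eqref{chain} the triangle inequality is asymptotically an equality, and each link has length at least $c$. So all links are asymptotically parallel to $\delta$. Since the ends agree, the initial direction of the chain tends to $a$ and its final direction tends to $b$. Applying (S2) to $\delta_1$ gives $L_{P_0}(a)\le t=L_Q(a)$. By symmetry $L_{P_0}=L_Q$. Hence the length of $\delta_1$ tends to $t$, the chain has only one link for large $\nu$, and $(a,b,t)\in\SC(P_0)$ by (S2). By symmetry $\SC(Q)=\SC(P_0)$, so $Q=P_0$.
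\end{proof}

We shall recognize the strips of a limit as follows.

\begin{lemma}
\label{detect}
Let $P_\nu\to P'$. Suppose a fixed triple $(a,b,t)$ belongs to every $\SC(P_\nu)$, starts in the odd end $e_k$, and has a period with imaginary part $\eta$. Suppose also that for every $R$ and all large $\nu$, each saddle connection of $P_\nu$ of length at most $R$ starting in $e_k$ has a period with imaginary part at least $\eta$. Then $(a,b,t)$ is a transversal of a strip of $P'$ of height $\eta$.
\end{lemma}

\begin{proof}
By (S1), the bound $\eta$ holds for all saddle connections of $P'$ starting in $e_k$. So $L_{P'}(a)\ge t$, and (S2) gives $(a,b,t)\in\SC(P')$. It attains the least imaginary part, and is therefore a transversal, as in the proof of Lemma \ref{passage}.
\end{proof}

\section{The Degeneration Theorem}
\label{main}

Closures are taken in $\Xi_d$. If $\CC'$ is a face of $\CC$ and $y$ is a vector of heights for $\CC$, we write $y'$ for its restriction to the strips of $\CC'$.

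\begin{theorem}[Degeneration Theorem]
\label{degen}
Let $\CC$ and $\CC_0$ be combinatorial data sets of degree $d$, let $Y\subset\R_+^{s(\CC)}$ be any set, and let $P_0\in\CC_0$. Then $P_0\in\overline{\CC(Y)}$ if and only if there are a face $\CC'$ of $\CC$ with $\CC_0\preceq\CC'$ and a sequence $y_\nu\in Y$ such that
\begin{equation}
\label{cond}
y_\nu(\Sigma)\to0\ \text{ for every collapsed strip }\Sigma,\qquad M(\CC_0,\CC')\,y_\nu'\to y(P_0).
\end{equation}
\end{theorem}

Take $Y=\R_+^{s(\CC)}$. Since finitely generated cones are closed and no row of $M(\CC_0,\CC')$ is zero, we obtain the solution of the problem posed in \cite{DT}.

\begin{theorem}[Closure of a class]
\label{closure}
A vector field $P_0\in\CC_0$ lies in $\overline{\CC}$ if and only if, for some face $\CC'$ of $\CC$ with $\CC_0\preceq\CC'$, the vector $y(P_0)$ is a non-negative linear combination of the columns of $M(\CC_0,\CC')$. In particular, $\overline\CC$ meets $\CC_0$ if and only if $\CC_0\preceq\CC'$ for some face $\CC'$ of $\CC$.
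\end{theorem}

The proof of Theorem \ref{degen} has four steps.
\begin{itemize}
\item[1.] Show that sending one height to zero, with the real parts fixed, realizes a collapse.
\item[2.] Show that sending suitable real parts to infinity, with the heights fixed, realizes the relation $\preceq$.
\item[3.] Combine the two, using Proposition \ref{stable}, to see that \eqref{cond} is sufficient.
\item[4.] Remove the vanishing strips from an arbitrary convergent sequence, one at a time, to see that \eqref{cond} is necessary.
\end{itemize}

\section{Collapsing a Strip}
\label{collapsesec}

Let $\Sigma$ be a strip of $\CC$ with a shuffle $p_0,\dots,p_n$. We say that $P\in\CC$ \emph{induces} the shuffle if $\Re p_0<\dots<\Re p_n$ in the rectified strip. Let $P^t\in\CC$ be obtained from $P$ by changing the height of $\Sigma$ to $t$ and keeping the other heights and all real parts.

\begin{proposition}
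\label{collapse}
The collapse $\CC'$ of Definition \ref{collapsedef} exists. If $P$ induces the shuffle, then $P^t$ converges as $t\to0$ to some $P'\in\CC'$ with $y(P')=y(P)'$. Every element of $\CC'$ arises in this way.
\end{proposition}

\begin{proof}
Let $\eta_0>0$ be a lower bound for the heights of the other strips. By Lemma \ref{passage}, a saddle connection of $P^t$ is homoclinic, or a transversal of $\Sigma$, or has a period with $|\Im|\ge\eta_0$. The transversals of $\Sigma$ have fixed non-zero real parts. So the family is bounded as $t\to0$, by Lemma \ref{bounded}. Let $P'$ be the limit along some sequence $t\to0$.

\emph{Homoclinic separatrices.} Fix an odd label $k$. Call a saddle connection of $P^t$ a \emph{candidate} if it is the homoclinic separatrix $s_k$, or a transversal of $\Sigma$ oriented from left to right which starts at an end $p$ with $\out(p)=k$. The candidates are the only saddle connections of bounded length whose initial directions can tend to $k$. By (S1) and (S2), $s_k$ is homoclinic for $P'$ exactly when there is a candidate, and it is then the limit of the shortest one.

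If $k$ is not of the form $\out(p_i)$, the only possible candidate is a homoclinic separatrix not on $\partial\Sigma$, and it persists with its length. Otherwise the candidates start at the ends $p_i$ with $\out(p_i)=k$. No candidate starts at $p_n$. For $i\ge1$, the shortest candidate starting at $p_{i-1}$ is, in the limit, the segment to $p_i$.

The labels $\out(p_0),\dots,\out(p_{n-1})$ are distinct. Indeed, if two ends of $\Sigma$ have the same label $k$, then $s_k$ lies on both boundary lines of $\Sigma$. It is not homoclinic, since a homoclinic separatrix separates the plane. So the two ends are the last ones on their lines, and one of them is $p_n$.

Hence $P'$ has exactly the $h(\CC)+1$ homoclinic separatrices listed in Definition \ref{collapsedef}. The new ones have lengths $\Re(p_i-p_{i-1})$.

\emph{Strips.} Let $\Sigma'\neq\Sigma$ be a strip of $\CC$. By Lemma \ref{detect}, its distinguished transversal is a transversal of a strip of $P'$, with the same period and height. Suppose two strips $\Sigma',\Sigma''$ gave the same strip of $P'$, of height $\eta$. Then $P'$ would have a transversal from the lower end of the first transversal to the upper end of the second. By (S1), it is a limit of saddle connections crossing both $\Sigma'$ and $\Sigma''$, whose periods have imaginary part at least $2\eta$. This is absurd. So $P'$ has at least $s(\CC)-1$ strips. It has at most $q(\CC)$ roots, so by (F3) it has no other strips.

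Thus $P'$ has the data set $\CC'$, and its invariants are determined by those of $P$. By Theorem \ref{structure}, the limit does not depend on the sequence $t\to0$.

Finally, the following can be prescribed independently for $P$: the $n$ positive gaps $\Re(p_i-p_{i-1})$, the lengths of the homoclinic separatrices not on $\partial\Sigma$, and the invariants in $\HH$ of the other strips. The last of these differ from the invariants of the strips of $P'$ by sums of homoclinic lengths of $P'$. So every value of $A(P')$ occurs.
\end{proof}

\section{Stretching along the Trajectories}
\label{stretchsec}

\begin{proposition}
\label{stretch}
Let $\CC_0\preceq\CC$ and $y\in\R_+^{s(\CC)}$. Every $P_0\in\CC_0$ with $y(P_0)=M(\CC_0,\CC)\,y$ is a limit of vector fields in $\CC$ with heights $y$. If $q(\CC_0)=q(\CC)$, then $\CC_0=\CC$.
\end{proposition}

The idea is to keep the transversals of $P_0$ as saddle connections while the trajectories between them become very long. The proof occupies this section.

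\subsection{Cuts, boxes and segments}

By Lemma \ref{disjoint}, we can draw the passages of Definition \ref{preceq} as disjoint ascending curves, for some member of $\CC$. None of them crosses a homoclinic separatrix of $\CC_0$, for it could cross only once, while its two ends are on the same side. These curves and the homoclinic separatrices of $\CC_0$ are called \emph{cuts}. For a cut $\gamma$, let $Z_\gamma$ be the period of the corresponding distinguished transversal or homoclinic separatrix of $P_0$. For an ascending cut put $m_\gamma=\Re Z_\gamma/\Im Z_\gamma$.

The part of a strip between two consecutive ascending cuts is a \emph{box}. The ascending cuts also divide the separatrices into pieces, and the pieces of finite length are \emph{segments}. A segment is \emph{fixed} if it is a homoclinic separatrix of $\CC_0$, and \emph{free} otherwise. The top and bottom of a box are unions of segments. We write $B\to B'$ if a free segment lies on the top of the box $B$ and on the bottom of the box $B'$.

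\begin{lemma}
\label{boxes}
Every box has a free segment on its top and one on its bottom. The relation $\to$ has no cycle.
\end{lemma}

\begin{proof}
Suppose the top of a box has no free segment. No cut crosses a fixed segment, so both sides of the box terminate at upper ends of the strip. These two ends are joined by a chain of homoclinic separatrices of $\CC_0$, so they lie on the same zone of $\CC_0$. But they belong to the distinguished transversals of different strips of $\CC_0$, a contradiction. The bottom is treated in the same way.

A cycle of boxes would give an arc which ascends through boxes indefinitely and is disjoint from the cuts. When it first returns to a strip already visited, it has gone around a sink or a source, by Lemma \ref{cactus}. In the case of a sink, consider the right side of the box in which this circuit began. By $(*)$, that cut accompanies the arc around the sink, and so visits a strip twice. This is impossible for a passage. For a source, use the left side.
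\end{proof}

\subsection{Choice of the real parts}

Let $V=\R^{s(\CC)+h(\CC)}$ be the space of real parts, with no positivity imposed. For a set $I$ of roots of $\CC$, let $R_I$ be the linear form $\sum_{\zeta\in I}\Re\rho_\zeta$ on $V$. Let $I(\gamma)$ be the set of roots on the left of the cut $\gamma$, and put
\[
V_1=\{v\mid R_{I(\gamma)}(v)=\Re Z_\gamma\text{ for all cuts }\gamma\},\qquad
V_0=\{v\mid R_{I(\gamma)}(v)=0\text{ for all cuts }\gamma\}.
\]
For $v\in V_1$ and the heights $y$, lay out the passage of an ascending cut $\gamma$ formally, using the linear forms of Section \ref{saddle}. Since $y(P_0)=M(\CC_0,\CC)y$, its final end is at $Z_\gamma$. The straight segment $[0,Z_\gamma]$ marks a point on the line of each window. Taking these points in the order in which the cuts were drawn, we get a signed length $\lambda_\sigma(v)$ for each segment $\sigma$, and it is affine in $v$. These lengths satisfy
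\begin{align}
\lambda_\sigma&=Z_\sigma&&\text{for each fixed segment }\sigma,\label{eqfixed}\\
\sum_{\sigma\subset\text{top}}\lambda_\sigma-\sum_{\sigma\subset\text{bottom}}\lambda_\sigma&=(m_{\gamma'}-m_\gamma)\,y(\Sigma)&&\text{for each box,}\label{eqbox}
\end{align}
where the box lies in $\Sigma$ and has left side $\gamma$ and right side $\gamma'$.

Conversely, every real solution of \eqref{eqfixed} and \eqref{eqbox} comes from some $v\in V_1$. To see this, define the length of each homoclinic separatrix as the sum of the lengths of its segments. In a strip $\Sigma$ crossed by cuts, position the upper boundary so that one cut $\gamma$ has horizontal displacement $m_\gamma y(\Sigma)$. By \eqref{eqbox}, the same then holds for every cut crossing $\Sigma$. In the other strips choose the real part arbitrarily. In the same way, every solution of the homogeneous system is the value at some $v\in V_0$ of the linear parts $\lambda^0_\sigma$ of the $\lambda_\sigma$.

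\begin{lemma}
\label{solve}
The set $V_1$ is not empty. There is $v^0\in V_0$ such that $\lambda^0_\sigma(v^0)>0$ for every free segment $\sigma$, and $R_I(v^0)\neq0$ for every $I$ for which $R_I$ does not vanish identically on $V_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{boxes}, we can choose a free segment $\sigma_B$ on the top of each box $B$ and list the boxes in an order compatible with $\to$. Give all other free segments length $0$. The equations \eqref{eqbox} then determine the $\lambda_{\sigma_B}$ one after another. So $V_1\ne\emptyset$.

Let $\sigma$ be a free segment. If there is a box above it, pass to a free segment on the top of that box, and continue. Do the same downwards. By Lemma \ref{boxes} this produces a finite sequence of distinct free segments containing $\sigma$, with no box below the first and no box above the last. Its indicator function solves the homogeneous system. The sum of these solutions over all $\sigma$ is positive on every free segment. This positivity is an open condition on $V_0$, so we may perturb to avoid finitely many hyperplanes.
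\end{proof}

Fix $v^1\in V_1$. For large $N$, all $\lambda_\sigma(v^1+Nv^0)$ are positive. So Theorem \ref{structure} gives $P_N\in\CC$ with heights $y$ and real parts $v^1+Nv^0$. By Lemma \ref{passage}, each cut $\gamma$ is realized by a saddle connection of $P_N$ with period $Z_\gamma$. The length of each free segment tends to $\infty$.

\subsection{Identification of the limit}

The period of a saddle connection of $P_N$ is $c_I+NR_I(v^0)$, where $I$ is the set of roots on its left and $c_I\in\C$ is independent of $N$. Each of these finitely many expressions is constant or tends to $\infty$, and a period is never zero. By Lemma \ref{bounded}, $P_N$ is bounded. Let $P'$ be the limit of a subsequence. We show that $P'=P_0$.

\emph{Homoclinic separatrices.} The heights are fixed, so a saddle connection of $P_N$ whose period has imaginary part tending to $0$ is eventually homoclinic. If its length is bounded, it is a fixed segment. By (S1) and (S2), $P'$ has the same homoclinic separatrices as $P_0$, with the same lengths.

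\emph{Strips.} Let $\gamma$ be an ascending cut starting in $e_k$, and let $R>0$. Put $R'=2R+|Z_\gamma|$. A trajectory through an interior point of $\gamma$ either is defined for all time or is a separatrix. In the second case it must run through a free segment before reaching $\infty$, in either direction. So for large $N$, all these trajectories exist for times $|x|<R'$. Flowing from $\gamma$ therefore defines a local isometry from the parallelogram
\[
\Pi=\{\theta Z_\gamma+x\mid 0<\theta<1,\ -R'<x<R'\}
\]
into $\C$ with the metric $|dz/P_N|$. Near $0$ it is the inverse of the rectifying coordinate at $e_k$.

Suppose a saddle connection starting in $e_k$ had a period $Z$ with $|Z|\le R$ and $\Im Z<\Im Z_\gamma$. It would be the image of the segment $(0,Z]\subset\Pi$. So $Z\in\Pi$ would be mapped to $\infty$, which is not the case. By Lemma \ref{detect}, $\gamma$ is a transversal of $P'$ with period $Z_\gamma$.

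Different ascending cuts give different strips of $P'$. Indeed, their lower ends are not joined by a chain of homoclinic separatrices in $P_0$, and hence not in $P'$.

\emph{There are no further strips.} Suppose $P'$ has another strip, with a transversal $\delta$. By (F3), two roots of $P'$ are separated by $\delta$ and by none of the cuts. By Theorem \ref{conv}, $\delta$ is a uniform limit of saddle connections $\delta_N$ of $P_N$ of bounded length, and the cuts also converge uniformly. After passing to a subsequence, there are therefore two roots $\zeta_1,\zeta_2$ of $\CC$ which are separated by $\delta_N$ and by no cut. We may also assume that the set $I$ of roots on the left of $\delta_N$ is constant.

Let $v\in V$ be given by $\Re\rho_{\zeta_1}=1$, $\Re\rho_{\zeta_2}=-1$, and $\Re\rho_\zeta=0$ for the other roots. Then $v\in V_0$ and $R_I(v)=\pm1$. By Lemma \ref{solve}, $R_I(v^0)\ne0$, so the period of $\delta_N$ tends to $\infty$. This is a contradiction.

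By (F2), $P'\in\CC_0$, and we have shown that $A(P')=A(P_0)$. Theorem \ref{structure} gives $P'=P_0$. Hence $P_N\to P_0$.

If $q(\CC_0)=q(\CC)$, no roots merge in this limit, so the residues of $P_N$ stay bounded. Then $v^0=0$, the sequence is constant, and $P_0\in\CC$. This proves Proposition \ref{stretch}.\qed

\section{Proof of the Degeneration Theorem}
\label{proofsec}

\begin{proof}[Sufficiency]
Assume \eqref{cond}. We construct $P_\nu\in\CC$ with $y(P_\nu)=y_\nu$ and $P_\nu\to P_0$, by induction on the number of collapses leading from $\CC$ to $\CC'$.

Suppose there are none. Let $Q_\nu\in\CC_0$ have the real parts of $P_0$ and the heights $M(\CC_0,\CC)y_\nu$. Then $Q_\nu\to P_0$, by Proposition \ref{stable} applied to the constant sequence $P_0$. Proposition \ref{stretch} gives $P_\nu\in\CC$ with heights $y_\nu$ and $|P_\nu-Q_\nu|<1/\nu$.

Otherwise, let the first collapse be that of $\Sigma$, with result $\CC_1$. By induction there are $Q_\nu\in\CC_1$ tending to $P_0$ whose heights are the restrictions of the $y_\nu$. By Proposition \ref{collapse}, $Q_\nu=\lim_{t\to0}P_\nu^t$ for some $P_\nu\in\CC$, and we may take $y(P_\nu)=y_\nu$. Choose $t_\nu<1/\nu$ with $|P_\nu^{t_\nu}-Q_\nu|<1/\nu$. Then $P_\nu^{t_\nu}\to P_0$. Since $y_\nu(\Sigma)-t_\nu\to0$, Proposition \ref{stable} gives $P_\nu\to P_0$.
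\end{proof}

\begin{proof}[Necessity]
Let $P_\nu\in\CC$ tend to $P_0$, and put $y_\nu=y(P_\nu)$. We show by induction on $s(\CC)$ that \eqref{cond} holds along a subsequence, for some face $\CC'$ with $\CC_0\preceq\CC'$.

Suppose first that all heights are bounded away from $0$; this includes the case $s(\CC)=0$. By (S1), a homoclinic separatrix of $P_0$ is a limit of saddle connections whose periods have imaginary parts tending to $0$. By Lemma \ref{passage}, these are eventually homoclinic separatrices, with the same labels. This is condition 1 of Definition \ref{preceq}.

Each distinguished transversal of $P_0$ is a uniform limit of saddle connections of $P_\nu$ with the same ends. They follow a passage, which is condition 2. For large $\nu$ these saddle connections are pairwise disjoint, because their limits are disjoint in $\C$ and near $\infty$ they are radii in different ends. Lemma \ref{disjoint} gives condition 3. The imaginary parts of their periods form the vector $M(\CC_0,\CC)y_\nu$, which therefore tends to $y(P_0)$. So we may take $\CC'=\CC$.

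Otherwise, pass to a subsequence along which $y_\nu(\Sigma)\to0$ for some strip $\Sigma$. Change the real parts of $P_\nu$ by $o(1)$ so that the ends of $\Sigma$ have distinct real parts. By Proposition \ref{stable}, the limit is still $P_0$. Along a further subsequence, all $P_\nu$ induce the same shuffle. Let $\CC_1$ be the corresponding collapse, and let $Q_\nu=\lim_{t\to0}P_\nu^t\in\CC_1$.

Choose $t_\nu<1/\nu$ with $|P_\nu^{t_\nu}-Q_\nu|<1/\nu$. By Proposition \ref{stable}, $P_\nu^{t_\nu}\to P_0$, and hence $Q_\nu\to P_0$. The heights of $Q_\nu$ are the restrictions of the $y_\nu$. The induction hypothesis, applied to $\CC_1$, completes the proof.
\end{proof}

\section{Consequences for the Decomposition of $\Xi_d$}
\label{conseq}

We first recover the multiplicity-preserving case, which is due to Dias \cite{D2}.

\begin{corollary}
\label{faces}
Suppose $\overline\CC$ meets $\CC_0$. Then either $q(\CC_0)<q(\CC)$, or $\CC_0$ is a face of $\CC$. Every face of $\CC$ is contained in $\overline\CC$.
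\end{corollary}

\begin{proof}
We have $q(\CC_0)\le q(\CC)$, and $\CC_0\preceq\CC'$ for some face $\CC'$. If $q(\CC_0)=q(\CC)=q(\CC')$, then $\CC_0=\CC'$ by Proposition \ref{stretch}. For the last assertion, note that $\CC'\preceq\CC'$ with the identity matrix.
\end{proof}

Suppose $d\le3$ and $q(\CC_0)<q(\CC)$. Then $s(\CC_0)\le1$, so by Theorem \ref{closure} the set $\overline\CC\cap\CC_0$ is empty or all of $\CC_0$. Hence the closure of a class is a union of classes for $d\le3$, and the degree of the example in \cite{DT} is the smallest possible. The next example shows that inequalities really occur in Theorem \ref{closure}: the closure of a class can contain an open part of another class without containing all of it.

\begin{example}
Let $d=4$. Let $\CC_0$ have a source at which $s_0$ lands, a sink at which $s_3$ lands, and a double root at which $s_1,s_2,s_4,s_5$ land. Its distinguished transversals join $e_1$ to $e_0$ and $e_3$ to $e_4$. Call the heights of the two strips $\eta_1$ and $\eta_2$, in this order.

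Let $\CC$ have the homoclinic separatrix $s_{1,2}$ around a center, a source at which $s_0$ and $s_4$ land, and two sinks at which $s_3$ and $s_5$ land. It has a strip $\Sigma_1$ with ends $e_1,e_3,e_4$, and a strip $\Sigma_2$ with ends $e_5,e_0$. The passage from $e_1$ to $e_0$ is $\Sigma_1\to\Sigma_2$, and the passage from $e_3$ to $e_4$ is $\Sigma_1$. So $\CC_0\preceq\CC$, and
\[
M(\CC_0,\CC)=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
By Theorem \ref{closure}, $\overline\CC$ contains every $P_0\in\CC_0$ with $\eta_1\ge\eta_2$. It contains no others. Indeed, in $\CC$ the value of $|\Im\rho_\zeta|$ is $y(\Sigma_1)+y(\Sigma_2)$ at the source, and is one of the two summands at each sink. If a sequence in $\CC$ tends to $P_0$, the value at the source tends to $\eta_1$, and along a subsequence the value at one of the sinks tends to $\eta_2$. Thus
\[
\overline\CC\cap\CC_0=\CC_0\bigl(\{\eta_1\ge\eta_2\}\bigr).
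\]
\end{example}

Finally, the defect found in \cite{DT} can be removed in every degree by a subdivision which is linear in the heights.

\begin{theorem}
For every $d$, the set of heights $\R_+^{s(\CC)}$ of each class $\CC$ can be partitioned into finitely many relatively open convex rational polyhedral cones $Y$ with the following property. The sets $\CC(Y)$, each homeomorphic to a Euclidean space, form a partition of $\Xi_d$ in which the closure of every member is a union of members.
\end{theorem}

\begin{proof}
Let $Y$ be such a cone for $\CC$, and let $\CC'$ be a face with $\CC_0\preceq\CC'$. Condition \eqref{cond} says that $(0,y(P_0))$ lies in the closure of the image of $Y$ under a rational linear map. This closure is a rational polyhedral cone. So by Theorem \ref{degen},
\[
\overline{\CC(Y)}\cap\CC_0=\CC_0(K),
\]
where $K$ is the intersection of $\R_+^{s(\CC_0)}$ with a finite union of rational polyhedral cones.

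List the classes in decreasing lexicographic order of $(q,s)$. By Corollary \ref{faces}, the closure of a class meets only that class and later ones. We subdivide the classes in this order. When we reach $\CC_0$, the cells already constructed give finitely many sets $K$. Choose finitely many rational linear forms which suffice to define all of them, and partition $\R_+^{s(\CC_0)}$ according to the signs of these forms.

Each $K$ is then a union of the resulting cones $Y$, and so is each $\overline Y\cap\R_+^{s(\CC_0)}$. Since $A$ is a homeomorphism on $\CC_0$, the closure of $\CC_0(Y)$ within $\CC_0$ is a union of cells, and $\CC_0(Y)$ is homeomorphic to $\R^{s(\CC_0)}\times Y\times\R_+^{h(\CC_0)}$.
\end{proof}

\end{document}
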